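\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\providecommand{\ket}[1]{\lvert #1\rangle}
\providecommand{\bra}[1]{\langle #1\rvert}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Fractional topological phases for many entangled qudits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two maximally entangled qudits of dimension $d$ acquire topological phases in
steps of $2\pi/d$. We determine how fine the steps can be for $n$ qudits. The
largest denominator satisfies $\ln N_{\max}=\frac12 n(d-1)[\ln n+O(1)]$,
uniformly in $d$, and every multiple of $d$ up to a bound of this form is the
exact denominator of a maximally entangled state. Three qudits already support
the phase $2\pi/(d\,2^{d-1})$. We also find how close to maximal entanglement a
state must be for its phases to be necessarily discrete.
\end{abstract}

\maketitle

The geometric phase of a cyclic evolution \cite{berry,aa} can become quantized
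in the presence of entanglement. Milman and Mosseri \cite{mm} traced the phase
$\pi$ of two maximally entangled qubits to the topology of $SO(3)$. Oxman and
Khoury \cite{ok,ko} found that two qudits acquire multiples of $2\pi/d$, an
effect later observed with photons \cite{matoso}. Johansson \emph{et al.}
\cite{joh1,joh2} reduced the multiqubit problem to a combinatorial one and
listed the phases of up to seven qubits, beyond which their search becomes very
costly \cite{review}. To our knowledge, the range of phases available to $n$
qudits has not been determined. Here we find its growth in $n$ and $d$, and we
construct states with a prescribed set of phases.

The closest mathematical results concern ill-conditioned matrices. H\aa stad
\cite{hastad} and Alon and V\~u \cite{av} built binary linear systems of order
$n$ whose solutions reach the size $n^{(1/2-o(1))n}$; see also
ref.~\cite{kow}. A recent preprint \cite{denom} realizes every integer $m$ as
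the least denominator of a nonnegative solution of a nonsingular binary system
of order $(2+o(1))\ln m/\ln\ln m$. A binary matrix can be read as a list of
qubit basis states, so these works contain the combinatorics behind our growth
rate for $d=2$, with better lower-order terms. They do not treat qudits, where
each party supplies $d-1$ mutually exclusive rows, nor the nondiagonal
symmetries of a quantum state. For general $d$, Franks and Reichenbach
\cite{fr}, building on Kravtsov \cite{krav}, reached the scale
$e^{\Omega(nd)}$ in a related problem and asked for the true order. Our
construction also answers their question.

Let $\ket{\psi}$ be a normalized state of $n\ge2$ qudits with levels
$0,\dots,d-1$, where $d\ge2$. It evolves under
$U(t)=U_1(t)\otimes\dots\otimes U_n(t)$, with $U_j\in SU(d)$ and $U(0)=I$. The
evolution is cyclic if its endpoint obeys
\begin{equation}
U\ket{\psi}=\lambda\ket{\psi}.
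\label{cyclic}
\end{equation}
The possible factors $\lambda$ form a closed subgroup $\Gamma(\psi)$ of $U(1)$.
This is either the whole circle or the group of $N$th roots of unity, and in
the latter case we call $N=N(\psi)$ the denominator of the state. The center of
$SU(d)$ makes $N$ a multiple of $d$. We say that $\ket{\psi}$ is maximally
entangled if all its one-qudit density matrices $\rho_j$ equal $I/d$. The
departure from this condition is measured by
\begin{equation}
\epsilon(\psi)^2=\sum_j\Tr\,(\rho_j-I/d)^2
=\frac12\sum_j({\cal C}_m^2-{\cal C}_j^2),
\end{equation}
where ${\cal C}_j=\sqrt{2(1-\Tr\rho_j^2)}$ is the I-concurrence \cite{iconc} of
qudit $j$ with the rest, and ${\cal C}_m$ is its maximum.

We shall prove four statements, in which $c_0>0$ is a constant independent of
$n$ and $d$.

(I) Every maximally entangled state has discrete phases, and every state with
discrete phases satisfies
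\begin{equation}
N(\psi)\le d\,n^{[n(d-1)+1]/2}.
\label{upper}
\end{equation}

(II) For every integer $K$ in the range
\begin{equation}
1\le K\le(c_0n)^{n(d-1)/2},
\label{range}
\end{equation}
there is a maximally entangled state with $N(\psi)=dK$.

(III) For $n\ge3$, some maximally entangled state acquires the phase
$2\pi/(dK)$ whenever $1\le K\le2^{d/3}$ or $K=2^{d-1}$.

(IV) The infimum $\epsilon_*$ of $\epsilon(\psi)$ over states with continuous
phases satisfies
\begin{equation}
d^{-1}n^{-n(d-1)/2}\le\epsilon_*\le(c_0n)^{-n(d-1)/2}.
\label{threshold}
\end{equation}

Discrete phases are topological in the sense of refs.~\cite{ok,joh1}. A
deformation of a closed path in the projective orbit of $\ket{\psi}$, with
fixed base point, lifts to $SU(d)^n$. It changes $\lambda$ continuously, so
$\lambda$ stays constant. The fundamental group of the orbit therefore maps
onto $\mathbb{Z}_N$. For a maximally entangled state, the dynamical phase
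$-i\int dt\sum_j\Tr[\rho_j(0)\,U_j^\dagger\dot U_j]$ vanishes, because each
$U_j^\dagger\dot U_j$ is traceless. The fractional phase is then entirely
geometric.

Our starting point is the qudit form of the balancing criterion of
refs.~\cite{joh1,joh2}. Let $S$ be a set of strings $s=(s_1,s_2,\dots)$ of a
fixed length, labeling product basis states. Real weights $c_s$ will be called
a \emph{balancing} of $S$ with \emph{load} $K$ if
\begin{equation}
\sum_{s:\,s_j=a}c_s=K
\label{balance}
\end{equation}
for all positions $j$ and levels $a$. Then $\sum_sc_s=dK$. The loads of the
integer balancings, negative weights included, form a group
$\kappa\mathbb{Z}$, with $\kappa=\kappa(S)\ge0$. We claim that diagonal
matrices $U_j\in SU(d)$ with $U\ket{s}=\lambda\ket{s}$ for all $s\in S$ exist if
and only if
\begin{equation}
\lambda^{d\kappa(S)}=1.
\label{criterion}
\end{equation}
In particular, every $\lambda\in U(1)$ occurs when $\kappa=0$.

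To see this, introduce a lattice with basis $e_{ja}$. A choice of diagonal
unitary entries is a character of this lattice. We need it to take the value
$\lambda$ on each vector $A_s=\sum_je_{js_j}$ and the value $1$ on each
$F_j=\sum_ae_{ja}$. An integer relation $\sum_sc_sA_s=\sum_jk_jF_j$ forces all
the $k_j$ to equal $\sum_sc_s/d$, so the relations are precisely the integer
balancings. The prescribed values respect all of them exactly when
eq.~(\ref{criterion}) holds. They then define a character of a subgroup, and
such a character always extends to the whole lattice.

Now take any solution of eq.~(\ref{cyclic}). Choose local bases that
diagonalize the $U_j$, and let $S$ consist of the strings with $\psi_s\ne0$.
Let $A$ be the matrix with columns $A_s$, let $r$ be its rank, and let
$\mathbf1$ be the column of $nd$ ones. In the augmented matrix $(A,\mathbf1)$,
the $d$ rows of each qudit add up to the same vector. Its rank is thus at most
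$n(d-1)+1$. There are two cases.

If $Ac=\mathbf1$ is solvable, take a nonsingular $r\times r$ submatrix of $A$,
with determinant $\Delta$. There is a solution supported on its columns, and
Cramer's rule turns it into an integer balancing with load $|\Delta|$. Each
column has at most $n$ ones, so Hadamard's inequality gives
$|\Delta|\le n^{r/2}$. By eq.~(\ref{criterion}), the order of $\lambda$ is at
most $d\,n^{r/2}$.

If $Ac=\mathbf1$ is not solvable, then $\kappa=0$, so $\Gamma(\psi)=U(1)$, and
$r\le n(d-1)$. The squared distance from $\mathbf1$ to the span of $r$
independent columns is a ratio of Gram determinants. The numerator is a
positive integer and the denominator is at most $n^r$. The diagonal entries of
the $\rho_j$ form the vector $\sum_s|\psi_s|^2A_s$, which lies in that span.
Hence $\epsilon(\psi)\ge d^{-1}n^{-r/2}$.

A generator of a finite $\Gamma(\psi)$ falls in the first case, and a factor of
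infinite order falls in the second. This proves (I) and the lower bound in
(IV). For $n=2$, $A$ is the incidence matrix of a bipartite graph, whose minors
are $0$ or $\pm1$, and we recover the value $N=d$ of ref.~\cite{ok}.

Let us next add a third qudit. The case $K=1$ of (III) holds for any maximally
entangled state, so write $K\ge2$ in binary form,
\begin{equation}
K=2^L+\sum_{v=1}^Lb_v2^{L-v},\qquad b_v\in\{0,1\},
\end{equation}
and let $v_1,\dots,v_w$ be the indices with $b_v=1$. All the values listed in
(III) satisfy $d\ge1+L+2w$. Besides $0,1,\dots,L$, we can therefore select $2w$
further levels $f_i,h_i$. Put $f_{w+1}=1$, and write $v^+=v+1$ for $v<L$ and
$L^+=0$. The set $S$ consists of
\begin{equation}
\begin{array}{ll}
(f_1,0,0),&\\
(h_i,0,f_i),\ (v_i^+,f_i,h_i),\ (f_{i+1},h_i,0),&1\le i\le w,\\
(v^+,v,0),\ (v^+,0,v),&1\le v\le L,\\
(a,a,a),&1\le a<d.
\end{array}
\label{three}
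\end{equation}
The third line is a doubling chain of the kind used in refs.~\cite{krav,fr}.
The second line feeds the digits of $K$ into it.

Compare the three positions in eq.~(\ref{balance}). At the levels $f_i$ and
$h_i$, this shows that all strings in the first two lines have a common weight
$u$. At the levels $1,\dots,L$, it shows that the two strings with index $v$
have a common weight $y_v$, where
\begin{equation}
y_1=u,\qquad y_{v+1}=2y_v+b_vu.
\end{equation}
Level $0$ of the first qudit then fixes the load as $y_{L+1}=Ku$. Each weight
in the last line must complete its level to $Ku$, and is positive for $u>0$.
The two remaining equations at level $0$ follow from the total weight. Thus
$\kappa(S)=K$, and $u=1$ gives a positive integer balancing $c_s$.

No two strings in eq.~(\ref{three}) agree in two positions. For $(a,a,a)$, this
holds because no other string contains $a$ twice. Among the remaining strings,
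a nonzero second or third entry identifies the string, and only one string has
both entries zero. Finally, those with second entry zero have distinct first
entries, and so do those with third entry zero. Consequently, the state
$\sum_s\sqrt{c_s/dK}\,\ket{s}$ has diagonal $\rho_j$, which equal $I/d$ by
eq.~(\ref{balance}). It acquires the phase $2\pi/(dK)$ by
eq.~(\ref{criterion}). Repeating the last entry of each string extends this to
all $n\ge3$, and (III) follows.

For example, $d=3$ and $K=4$ give
\begin{align}
\sqrt{12}\,\ket{\psi}={}&\ket{100}+\ket{210}+\ket{201}+\sqrt3\,\ket{111}
\nonumber\\
&+\sqrt2\,(\ket{020}+\ket{002}+\ket{222}).
\end{align}
With $\omega=e^{2\pi i/12}$, the matrices
$U_1={\rm diag}(\omega^4,\omega^7,\omega)$ and
$U_2=U_3={\rm diag}(\omega^{-3},\omega^3,1)$ multiply every term by $\omega$.

We now turn to (II), where nondiagonal operations must also be controlled. This
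can be done with $O(\log n)$ of the qudits. Let $n\ge6$ and
$k=\lceil\log_2n\rceil$. Suppose that $S$ contains at most $nd$ strings of
length $n-4k$ and has a positive balancing, normalized to $\sum_sc_s=1$. Divide
the other $4k$ qudits into two registers of $k$ pairs each. A register has an
orthonormal basis $\ket{B_g}$, $g\in\mathbb{Z}_d^{2k}$, of products of Bell
states. The coefficient matrix of a Bell state is $\Omega/\sqrt d$, where
$\Omega$ is one of the $d^2$ Weyl (clock and shift) operators.

Since $d^{2k}\ge2nd+2k$, we can choose a map $g\mapsto s(g)$ such that every
string of $S$ has at least two preimages, and such that $g=0$ and the $2k$ unit
vectors have the same image. Split each $c_s$ among its preimages into positive
numbers $p_g$, all different from one another, and set
\begin{equation}
\ket{\psi}=\sum_g\sqrt{p_g}\;\ket{s(g)}\ket{B_g}\ket{B_g}.
\label{state}
\end{equation}
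The first factor has density matrix $\sum_sc_s\ket{s}\bra{s}$, and each register
has $\sum_gp_g\ket{B_g}\bra{B_g}$. Hence the state is maximally entangled.

Suppose that a local operation $U\otimes V\otimes V'$ multiplies this state by
$\lambda$. The density matrices of the registers are nondegenerate, so $V$ and
$V'$ are diagonal in the Bell basis. On one pair, this reads
$V_1\Omega V_2^{\intercal}=\mu_\Omega\Omega$. Taking $\Omega=I$ gives $\mu_I^d=1$
and $V_1\Omega V_1^{-1}=(\mu_\Omega/\mu_I)\Omega$. The last ratio is
multiplicative in $\Omega$. It follows that $V\otimes V'$ multiplies
$\ket{B_g}\ket{B_g}$ by $\nu\chi(g)$, where $\nu^d=1$ and $\chi$ is a character
of $\mathbb{Z}_d^{2k}$. Comparing terms in eq.~(\ref{state}), we obtain
\begin{equation}
\nu\chi(g)\,U\ket{s(g)}=\lambda\ket{s(g)}.
\end{equation}
So $\chi(g)$ depends only on $s(g)$. It therefore equals $1$ on the unit
vectors, and hence everywhere. Every level occurs at every position in $S$, so
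each $U_j$ is diagonal, and eq.~(\ref{criterion}) gives $\lambda^{d\kappa}=1$.
Conversely, every such $\lambda$ is reached with $V=V'=I$. We have shown that
\begin{equation}
N(\psi)=d\,\kappa(S).
\label{exact}
\end{equation}

It remains to prescribe $\kappa(S)$. The idea is to let every nonzero level of
every qudit impose one equation. Define a \emph{circuit} of width $q$ as a
linear system
\begin{equation}
\sum_{v\in E_{ja}}x_v=0,\qquad1\le j\le q,\quad1\le a<d,
\label{circuit}
\end{equation}
where some sets $E_{ja}$ may be empty, with three properties.
(a) For each position $j$, the sets $E_{ja}$ are disjoint.
(b) The solutions are the multiples of one integer vector $\xi$, whose entries
we call values, and a distinguished variable $u$ has value $1$.
(c) Each variable of negative value occurs at a single level $a$.
Variables of value zero can be discarded. Let $K_+$ be the sum of the positive
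values and $-K_-$ the sum of the negative ones, and assume $K_+>K_-$.

We assign to each variable a string with positions $0,\dots,q$, putting
$E_{0a}=\emptyset$. A positive variable has entry $a$ at position $j$ if it
belongs to $E_{ja}$, and entry $0$ if it belongs to none of these sets. A
negative variable of level $a$ has entry $0$ if it belongs to $E_{ja}$, and
entry $a$ otherwise. (For $d=2$ this is the sign reversal used in
refs.~\cite{av,joh2}.) We complete $S$ with the constant strings $(a,\dots,a)$,
$a\ne0$. Repeated strings, if any, can be merged without changing the possible
loads.

Write the weight of the string of $v$ as ${\rm sgn}(\xi_v)\,x_v$. At a level
$a\ne0$, the left side of eq.~(\ref{balance}) at position $j$ exceeds that at
position $0$ by exactly $\sum_{v\in E_{ja}}x_v$. A balancing must therefore have
$x=u\xi$. Level $0$ of position $0$ fixes its load as $uK_+$. The constant
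strings complete the other levels, with weights at least $u(K_+-K_-)$ if $u>0$,
and the remaining equations at level $0$ follow from the total weight. Thus $S$
has a positive balancing and
\begin{equation}
\kappa(S)=K_+.
\label{kappa}
\end{equation}
Two circuits can also be placed on disjoint positions, sharing position $0$ and
the constant strings. The same argument gives the load $uK_++u'K'_+$, so in
that case $\kappa(S)=\gcd(K_+,K'_+)$.

We shall construct a circuit with $K_+=K>K_-$ for every integer
\begin{equation}
3000\,q^2d\le K\le(c_1q)^{q(d-1)/2},
\label{window}
\end{equation}
provided $q$ is large. Here $c_1>0$, the threshold on $q$, and all implied
constants are independent of $d$. Let $P$ be the power of two with
$6q^2\le P<12q^2$, and write
\begin{equation}
K=(5P-3)T+D,\qquad0\le D<5P-3,
\label{division}
\end{equation}
so that $T\ge50d$. We first produce a variable of value $T$, and then adjust
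the total.

Two equations, $\Sigma+y'=0$ and $y'+y=0$, create a variable $y$ equal to any
sum $\Sigma$ of distinct earlier variables. In particular, we can copy a
variable, and we can double it by adding the copy. Doubling a value $y$ takes
four equations and creates the values $\pm y$ and $\pm2y$. At each level we
build in this way a ladder $u,2u,4u,\dots,4Pu$, using $O(\log q)$ equations.
Every $bu$ with $0\le b<8P$ is then a sum of distinct ladder variables.

Faster growth comes from the expansion of the parity function, as in
refs.~\cite{hastad,av}. We arrange it so that arbitrary digits can be inserted.
A \emph{block} of size $M=2^{m+1}$, $m\ge2$, has variables $x_{\ell\sigma}$,
with $\ell=1,2$ and $\sigma\subseteq\{1,\dots,m\}$. Impose
$\sum_\sigma x_{\ell\sigma}=0$ for both $\ell$. For nonempty
$\alpha\subseteq\{1,\dots,m\}$, define the linear forms
\begin{align}
z_{\ell\alpha}&=(-1)^{|\alpha|-1}\sum_{\sigma\supseteq\alpha}x_{\ell\sigma},\\
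\pi_{\ell\alpha}&=\sum_{|\sigma\cap\alpha|\ {\rm odd}}x_{\ell\sigma}
=\sum_{\emptyset\ne\beta\subseteq\alpha}2^{|\beta|-1}z_{\ell\beta}.
\label{parity}
\end{align}
The last equality is the binomial expansion of
$[1-(1-2)^{|\sigma\cap\alpha|}]/2$. Inclusion and exclusion gives the inverse
relation
\begin{equation}
x_{\ell\sigma}=(-1)^{|\sigma|-1}
\sum_{\alpha\supseteq\sigma,\ \alpha\ne\emptyset}z_{\ell\alpha}.
\label{inverse}
\end{equation}
Note that $-z_{\ell\alpha}$ is a sum of distinct variables. These are the ones
with $\sigma\supseteq\alpha$ if $|\alpha|$ is even, and the ones with
$\sigma\not\supseteq\alpha$ if $|\alpha|$ is odd.

List the pairs $(\ell_t,\alpha_t)$, $t=1,\dots,\tau=M-2$, by nondecreasing
$|\alpha|$, taking each $\alpha$ first with $\ell=1$ and then with $\ell=2$.
Given an input variable $X$ and digits $0\le b_t<2^{m-1}$, impose
\begin{equation}
z_1=X,\qquad z_{t+1}=\pi_t+b_tu\quad(1\le t<\tau).
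\label{recursion}
\end{equation}
Consecutive pairs have different $\ell$, so each of these equations has the
form (\ref{circuit}). The block now has $M$ equations. Two more create its
output $X'=\pi_\tau+b_\tau u$. Since $\pi_t$ involves only $z_1,\dots,z_t$,
eqs.~(\ref{parity})--(\ref{recursion}) determine all the new variables uniquely,
as integer combinations of $X$ and $u$.

Substituting backwards, we find
\begin{equation}
X'=R_1X+u\sum_{t=1}^{\tau}b_tR_{t+1},
\end{equation}
where $R_{\tau+1}=1$ and $R_t=2^{|\alpha_t|-1}\sum_{t'}R_{t'+1}$. This sum runs
over the $2^{m-|\alpha_t|}$ indices with $\ell_{t'}=\ell_t$ and
$\alpha_{t'}\supseteq\alpha_t$, the smallest of which is $t$. The $R_t$ are
therefore nonincreasing, and
\begin{equation}
2^{|\alpha_t|-1}R_{t+1}\le R_t\le2^{m-1}R_{t+1}.
\end{equation}
By the upper bound, successive division by $R_2,R_3,\dots$ writes every integer
in $[0,R_1)$ as $\sum_tb_tR_{t+1}$ with allowed digits. A block thus appends to
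$X$ an arbitrary digit in base $R_1$. By the lower bound and the identity
$\sum_t(|\alpha_t|-1)=(m-2)2^m+2$,
\begin{equation}
R_1\ge4\,(M/8)^{M/2}.
\label{base}
\end{equation}

At each level we chain blocks whose sizes $M_1>M_2>\dots$ are the terms in the
binary expansion of a multiple of eight, $q'\le q$. The first level starts from
$u$ and a variable set to $X=0$. Each level but the last ends by making fresh
copies of $u$ and of its output. The next level copies these once more and uses
them nowhere else. We place the two equations in which the shared variables
appear at positions $1,2$ of the earlier level, and the two that read them at
positions $3,4$ of the later one. Position $5$ is reserved, and the other
equations occupy any free positions. Shared variables have nonnegative values,
so (a)--(c) hold.

Outside the blocks, each level needs only $O(\log q)$ equations, including the
final adjustment below. We may thus take $q'=q-O(\log q)$. From $q'<2M_1$ we get
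\begin{equation}
\sum_iM_i\log_2\frac{q'}{M_i}\le M_1\sum_{l\ge0}(l+1)2^{-l}\le4q'.
\end{equation}
By eq.~(\ref{base}), the product of the bases at one level is at least
$(q'/128)^{q'/2}\ge(c_1q)^{q/2}$, for a suitable $c_1$. The product over all
$d-1$ levels exceeds $T$. We can therefore choose the digits so that the last
output has value $T$.

Let $W_+$ and $-W_-$ be the sums of the positive and negative values created so
far, and let $X_a$ be the output value of level $a$. Since $X_{a+1}\ge4X_a$, we
have $\sum_aX_a\le2T$. Inside a block, $0\le z_1\le\dots\le z_\tau\le X'$, so
eq.~(\ref{inverse}) bounds its values by $qX_a$ in modulus. Apart from its
ladder, a level thus has at most $q$ variables, each of modulus at most
$q(X_a+1)$. The moduli created by a ladder add up to less than $24P$. Hence
\begin{equation}
W_++W_-<q^2(2T+d)+24Pd<PT.
\label{mass}
\end{equation}

For the final adjustment, let $H$ be the set of positive variables counted in
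$W_+$. At the last level, double the output until it reaches $Y=PTu$. This adds
$3(P-1)T$ to both $K_+$ and $K_-$, and it also creates $Y'=-Y$. Then introduce
three variables $Y''$, $\eta$, $\zeta$ through
\begin{gather}
Y'+Y''=0,\qquad Y+Du+\eta=0,\nonumber\\
\eta+\zeta+\sum_{v\in H}x_v=0.
\end{gather}
The last equation is the only one placed at position $5$, and it uses only
positive variables from other levels. So (a)--(c) still hold. The new values
are $PT$, $-(PT+D)$, and $PT+D-W_+$, and the last is positive by
eq.~(\ref{mass}). The unknown quantity $W_+$ now cancels from the total:
\begin{align}
K_+&=3(P-1)T+2PT+D=K,\nonumber\\
K_-&=W_-+3(P-1)T+PT+D<K.
\end{align}
This completes the construction for the range (\ref{window}).

To obtain (II) for large $n$, take $q=n-4k-1$ and $J=3000\,q^2d$. If $K\ge J$,
use one circuit. If $K<J$, use two circuits of width $\lfloor q/2\rfloor$, with
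totals $JK$ and $(J+1)K$, whose greatest common divisor is $K$. Both totals lie
between $J$ and $2J^2\le(10^8q^4)^{d-1}$, so eq.~(\ref{window}) allows them for
large $q$ and every $d$. In either case $|S|\le(q+1)(d-1)+2\le nd$, and
eq.~(\ref{exact}) gives $N(\psi)=dK$. Since $n-q=O(\log n)$, we have
$(c_1q)^{q/2}\ge(c_0n)^{n/2}$ for a small enough $c_0$. Decreasing $c_0$ makes
the range (\ref{range}) empty for the finitely many remaining $n$.

For the upper bound in (IV), we delete a string of small weight, a device taken
from ref.~\cite{fr}. Use one circuit with the largest $K$ in
eq.~(\ref{window}), and remove the string of $u$. A balancing of the remaining
set has $u=0$, so $\kappa=0$. Form the state (\ref{state}) with the remaining
integer weights divided by $dK-1$. By eq.~(\ref{criterion}), it has continuous
phases. Its register qudits are maximally mixed. On each of the other qudits,
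$\rho_j-I/d=(I/d-\ket{a}\bra{a})/(dK-1)$ for some level $a$, and therefore
\begin{equation}
\epsilon(\psi)\le\frac{\sqrt n}{dK-1}.
\end{equation}
For bounded $n$, a product state gives $\epsilon_*\le\sqrt n$. After a further
decrease of $c_0$, these estimates prove (IV).

Three consequences follow. First, by (I) and (II), the largest denominator of a
maximally entangled state obeys
\begin{equation}
\ln N_{\max}=\tfrac12\,n(d-1)\,[\ln n+O(1)],
\label{main}
\end{equation}
with $O(1)$ bounded independently of $n$ and $d$. Together with (III), this
gives $\ln N_{\max}=\Theta(nd\ln n)$ for all $n\ge3$ and $d\ge2$. At fixed $d$,
the least number of qudits that realizes a given multiple $N$ of $d$ as an
exact denominator is
\begin{equation}
n_{\min}=\frac{2+o(1)}{d-1}\,\frac{\ln N}{\ln\ln N},\qquad N\to\infty.
\end{equation}

Second, consider the margin of ref.~\cite{fr}, which is the least positive
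distance from $\mathbf1/d$ to the convex hull of a set of vectors $A_s$. That
work bounds it by $e^{-\Omega(nd)}$ for $n\ge3$, and asks whether the exponent
has order $nd$ or $nd\ln(nd)$. Both bounds in eq.~(\ref{threshold}) hold for the
margin. The upper one comes from the set with $u$ removed, padded by repeating a
position. For the lower one, the nearest point of a convex hull lies on a face
whose affine span misses $\mathbf1/d$. Its linear span does too, because all
these vectors have coordinate sum $n$, so our Gram estimate applies. The true
order is thus $nd\ln n$.

Third, on every maximally entangled state some nonconstant homogeneous
$SL(d,\mathbb{C})^n$-invariant polynomial is nonzero \cite{kn}. As observed for
qubits in ref.~\cite{joh1}, eq.~(\ref{cyclic}) forces the degree of any such
polynomial to be a multiple of $N(\psi)$. Every homogeneous generating set of
invariants therefore has an element of degree at least $N_{\max}$. For a single
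tensor in $(\mathbb{C}^d)^{\otimes3}$, this is at least $d\,2^{d-1}$. The
exponential bounds of Derksen and Makam \cite{dm1,dm2} concern tuples of nine
and of five such tensors.

In summary, the step $2\pi/d$ is special to two qudits. With a third qudit the
step can be exponentially small in $d$. With many qudits, each additional level
of each party multiplies the largest denominator by a factor of order $\sqrt n$
on average, and the denominator can be prescribed throughout the range
(\ref{range}). The same scale fixes the concurrence deficit below which the
phases must be discrete.

We have not optimized $c_0$, and (II) has content only for large $n$. For three
qudits we have shown that $dK$ divides the denominator, without proving
equality, and the base of the exponential growth is located only between $2$
and $3^{3/2}$. Finally, our states with very fine steps involve very small
amplitudes, so we make no claim about their resistance to noise.

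\begin{thebibliography}{99}
\bibitem{berry} M.~V. Berry, Proc. R. Soc. A \textbf{392}, 45 (1984).
\bibitem{aa} Y. Aharonov and J. Anandan, Phys. Rev. Lett. \textbf{58}, 1593
(1987).
\bibitem{mm} P. Milman and R. Mosseri, Phys. Rev. Lett. \textbf{90}, 230403
(2003).
\bibitem{ok} L.~E. Oxman and A.~Z. Khoury, Phys. Rev. Lett. \textbf{106},
240503 (2011); arXiv:1010.2094.
\bibitem{ko} A.~Z. Khoury and L.~E. Oxman, Phys. Rev. A \textbf{89}, 032106
(2014).
\bibitem{matoso} A.~A. Matoso \emph{et al.}, Phys. Rev. A \textbf{94}, 052305
(2016).
\bibitem{joh1} M. Johansson, M. Ericsson, K. Singh, E. Sj\"oqvist, and M.~S.
Williamson, Phys. Rev. A \textbf{85}, 032112 (2012).
\bibitem{joh2} M. Johansson, M. Ericsson, E. Sj\"oqvist, and A. Osterloh,
Phys. Rev. A \textbf{89}, 012320 (2014).
\bibitem{review} E. Sj\"oqvist, \emph{Geometric phases in quantum information},
arXiv:1503.04847.
\bibitem{hastad} J. H\aa stad, SIAM J. Discrete Math. \textbf{7}, 484 (1994).
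\bibitem{av} N. Alon and V.~H. V\~u, J. Combin. Theory Ser. A \textbf{79}, 133
(1997).
\bibitem{kow} S. Kuhlmann, T. Oertel, and N. Wengiel, \emph{Davenport constants
of high-dimensional integer sets}, arXiv:2611.14140.
\bibitem{denom} \emph{Positive discrepancy and the denominators of binary
matrices}, arXiv:2612.28495, Theorem 5.2. See also the result of Shitov on
prescribed determinants discussed there.
\bibitem{fr} C. Franks and P. Reichenbach, \emph{Barriers for recent methods in
geodesic optimization}, arXiv:2102.06652. The roles of the letters $n$ and $d$
are exchanged there.
\bibitem{krav} V.~M. Kravtsov, Cybern. Syst. Anal. \textbf{43}, 25 (2007).
\bibitem{iconc} P. Rungta, V. Bu\v{z}ek, C.~M. Caves, M. Hillery, and G.~J.
Milburn, Phys. Rev. A \textbf{64}, 042315 (2001).
\bibitem{kn} G. Kempf and L. Ness, Lecture Notes in Math. \textbf{732}, 233
(1979).
\bibitem{dm1} H. Derksen and V. Makam, \emph{An exponential lower bound for the
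degrees of invariants of cubic forms and tensor actions}, arXiv:1902.10773.
\bibitem{dm2} H. Derksen and V. Makam, \emph{Polystability in positive
characteristic and degree lower bounds for invariant rings}, arXiv:2107.06838.
\end{thebibliography}

\end{document}
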